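\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2.3cm,vmargin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newtheorem{problem}{Problem}
\newtheorem{que}{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\GG}{\mathbb G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Tr}{Tr}
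\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Eu}{Eu}

\begin{document}

\title{A converse to generalized moonshine for all finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite group $G$ acting without anomaly on a holomorphic vertex operator algebra gives a modular function for each commuting pair in $G$, and the coefficients of these functions are characters of centralizers. We prove an integral converse for every $G$. In the group of all systems of modular functions with these two properties, consider the subgroup generated by the vertex operator algebras of even unimodular lattices. The quotient is annihilated by $24|G|$. After multiplication by $2$ it is finite and is supported at supersingular $j$-invariants. It has no $p$-part if $p\geq5$ and the Sylow $p$-subgroups of $G$ are abelian. As a consequence, a multiple of every graded $\C[G]$-module with suitably modular McKay--Thompson series is a difference of direct sums of lattice vertex operator algebras.
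\end{abstract}

\maketitle

\section{Introduction and statement of results}

\noindent Monstrous moonshine \cite{CN} was established in two stages. Atkin, Fong and Smith \cite{AFS} verified congruences which show that the proposed modular functions are the graded traces of a virtual module for the Monster. The vertex operator algebra $V^\natural$ of Frenkel, Lepowsky and Meurman \cite{FLM} was then shown by Borcherds \cite{Bor92} to be that module. Norton \cite{Nor} extended the conjecture to a function for each commuting pair of elements, and Carnahan \cite{Car} completed the proof of this extension. The modularity of these functions holds in general: by work of Zhu \cite{Zhu}, Dong--Li--Mason \cite{DLM} and Carnahan--Miyamoto \cite{CM}, it is true for any finite group acting on any holomorphic vertex operator algebra.

DeHority, Gonzalez, Vafa and Van Peski \cite{DGVV} showed that the first stage can be carried out for every finite group $G$, in many ways. They constructed graded $\C[G]$-modules whose McKay--Thompson series $T_g$ is a modular function on $\Gamma_0(\ord(g))$. For some groups outside the Monster, such as $(\Z/7\Z)^4$, they obtained Hauptmoduln with $T_1=j-744$, and they asked whether these modules are vertex operator algebras \cite[Question 2]{DGVV}. They cannot be holomorphic ones, since $V^\natural$ is now known to be the only holomorphic vertex operator algebra with that character \cite{DJJR}.

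Modularity and congruences are additive conditions, however, so the natural object to compare them with is the additive group generated by vertex operator algebras. This leads to two problems, which play the roles that the theorems of Artin and Brauer play in character theory.

\begin{problem}
Which graded $\C[G]$-modules are rational linear combinations of holomorphic vertex operator algebras with an action of $G$?
\end{problem}

\begin{problem}
Which are integral linear combinations? That is, do the trace functions of vertex operator algebras satisfy congruences beyond those imposed by character theory?
\end{problem}

In Problem 2 the twisted sectors have to be included, since they are modules too. Write $e(x)=\exp(2\pi ix)$ and $q=e(\tau)$. For commuting $g,h\in G$ and $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, put $(g,h)\gamma=(g^ah^c,g^bh^d)$.

\begin{definition}\label{def:norton}
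A \textbf{Norton system} for $G$ is a family of holomorphic functions $Z(g,h;\tau)$ on $\HH$, indexed by the commuting pairs in $G$, such that
\begin{enumerate}
\item[(i)] $Z$ is invariant under simultaneous conjugation of $g$ and $h$;
\item[(ii)] $Z(g,h;\gamma\tau)=Z((g,h)\gamma;\tau)$ for all $\gamma\in\SL_2(\Z)$;
\item[(iii)] $Z(g,h;\tau)=\sum_{r\gg-\infty}\chi_{g,r}(h)q^r$, where $r\in\frac1{\ord(g)}\Z$ and each $\chi_{g,r}$ is a virtual character of $C_G(g)$.
\end{enumerate}
We write $\cM_G$ for the $\Z[j]$-module of Norton systems.
\end{definition}

There is no genus zero condition and no bound on the poles. We use the term \emph{$G$-algebra} for a holomorphic vertex operator algebra $V$ with an action of $G$ for which the modular transformation law holds with no multipliers (Definition \ref{def:galg}). Its twisted traces form a Norton system $Z_V$. Let
\[
\cL_G\subset\cM_G
\]
be the subgroup generated by those $Z_V$ for which $V=V_L$ comes from a nonzero positive definite even unimodular lattice $L$ and $G$ acts faithfully. It is a $\Z[j]$-submodule, because $V_{E_8^3}$ has character $j$. For a prime $p$, let $ss_p\in\Z[j]$ be a lift of the polynomial whose roots are the supersingular $j$-invariants in characteristic $p$.

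\begin{theorem}\label{thm:main}
Let $G$ be any finite group.
\begin{enumerate}
\item The quotient $\cM_G/\cL_G$ is annihilated by $24|G|$.
\item The group $2\cdot(\cM_G/\cL_G)$ is finite. For each prime $p$, its $p$-part is annihilated by a power of $ss_p$.
\end{enumerate}
\end{theorem}

The group $\cM_G$ has infinite rank, so (2) does not follow from (1). It says that, apart from conditions modulo $2$, vertex operator algebras satisfy only finitely many linear congruences beyond those of character theory, and that all of these are located at supersingular elliptic curves. The same conclusions follow at once for the larger subgroup generated by all $G$-algebras. For many groups we can say more.

\begin{theorem}\label{thm:sylow}
If the Sylow $p$-subgroups of $G$ are abelian, then the $p$-part of $\cM_G/\cL_G$ is annihilated by $24$. In particular, if all Sylow subgroups of $G$ are abelian, then $24\,\cM_G\subset\cL_G$.
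\end{theorem}

\begin{remark}
Neither constant can be improved. For every $G$ the exponent of $\cM_G/\cL_G$ is a multiple of $24$, and for the quaternion group $\cM_G/\cL_G$ is infinite. See Section \ref{sec:ex}.
\end{remark}

Problem 1 has a complete answer. We grade a $G$-algebra $V$ of central charge $c_V$ by $L_0-c_V/24$.

\begin{theorem}\label{thm:modules}
Let $M=\bigoplus_{n\gg-\infty}M_n$ be a $\Z$-graded $\C[G]$-module with finite-dimensional components, and let $T_g=\sum_n\tr(g|M_n)q^n$. The following are equivalent.
\begin{enumerate}
\item[(a)] Each $T_g$ is a weakly holomorphic modular function, and $T_g(\gamma\tau)=T_{g^d}(\tau)$ for all $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma_0(\ord(g))$.
\item[(b)] There are an integer $r\geq1$ and $G$-algebras $V^1,\dots,V^s,W^1,\dots,W^{s'}$ with
\[
M^{\oplus r}\oplus V^1\oplus\dots\oplus V^s\ \cong\ W^1\oplus\dots\oplus W^{s'}
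\]
as graded $\C[G]$-modules.
\end{enumerate}
In {\rm(b)} all the algebras may be taken to be lattice vertex operator algebras on which $G$ acts faithfully.
\end{theorem}

The modules constructed for Theorems 1.1 and 1.3 of \cite{DGVV} satisfy (a), since their $T_g$ depends only on $\ord(g)$.

\begin{remark}
Every finite group acts on some holomorphic vertex operator algebra, for example by permuting tensor factors. Finer existence results prescribe the anomaly \cite{EG} or the full automorphism group \cite{Aut}. Here it is the trace functions that are prescribed. The closest earlier results known to us concern the trivial group: Borcherds' congruence for theta series \cite[Theorem 12.1]{Bor95}, and the divisibility conjecture of Lin and Pei \cite{LP} for arbitrary holomorphic theories.

Several of our tools come from elliptic cohomology, although no topology is used. The relation with Norton's functions is developed by Devoto \cite{Dev} and Ganter \cite{Gan}. The ring $\cK_G$ below is the polynomial form of equivariant Tate $K$-theory \cite{Huan}. Transfers of Euler classes and rings of Chern classes were used by Hopkins--Kuhn--Ravenel \cite{HKR} and Strickland \cite{Str}.
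\end{remark}

Section \ref{sec:back} collects the results that we quote. In Section \ref{sec:ind} we prove an induction theorem: away from the supersingular points of a modular curve, every Norton system is a sum of transfers of Chern classes. In Section \ref{sec:voa} we realize these transfers by lattices. Chern classes come from the difference between the two even unimodular lattices containing $D_n$, and transfers come from orbifolds by abelian groups of order prime to $|G|$. Section \ref{sec:proofs} proves the three theorems, and Section \ref{sec:ex} contains examples and questions.

\section{Background}\label{sec:back}

\subsection{Twisted modules}

A \emph{holomorphic} vertex operator algebra $V$ is assumed to be simple, self-dual, rational, $C_2$-cofinite, of CFT type and different from $\C$, with $V$ as its only irreducible module. For $g\in\Aut(V)$ of finite order there is a unique irreducible $g$-twisted module $V(g)$, and its weights lie in one coset of $\frac1{\ord(g)}\Z$ \cite{DLM}. For $k\in\Aut(V)$, a linear isomorphism $\phi:V(g)\to V(kgk^{-1})$ \emph{implements} $k$ if $\phi\,Y(v,z)=Y(kv,z)\,\phi$. Such a map exists and is unique up to a scalar. We label twisted modules so that $e(L_0)$ implements $g$ on $V(g)$.

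Let $g,h$ commute and have finite order, and choose implementing operators. For $v$ fixed by $g$ and $h$, put
\[
Z_V(v;g,h;\tau)=\tr_{V(g)}o(v)\,h\,q^{L_0-c_V/24}.
\]
If $v$ has weight $k$ in Zhu's grading, then by \cite{DLM,CM}
\begin{equation}\label{eq:dlm}
Z_V(v;g,h;\gamma\tau)=C\cdot(c\tau+d)^k\,Z_V(v;(g,h)\gamma;\tau),
\end{equation}
where $C=C(g,h,\gamma)\neq0$ does not depend on $v$ or $\tau$.

\begin{definition}\label{def:galg}
A \textbf{$G$-algebra} is a holomorphic vertex operator algebra $V$ with an action of $G$, together with an extension of this action to $\bigoplus_{g\in G}V(g)$ by implementing operators, such that all the constants in \eqref{eq:dlm} equal $1$. We put $Z_V(g,h;\tau)=Z_V(\mathbf1;g,h;\tau)$.
\end{definition}

We use two further facts.

\begin{enumerate}
\item[(T1)] Let $U$ be the vertex operator algebra of a positive definite even lattice, and let $g,h$ be commuting automorphisms of finite order. Then $g$-twisted $U$-modules are completely reducible \cite{CM}. The trace functions of $h$ on inequivalent $h$-stable irreducible $g$-twisted modules are linearly independent as functions of $(v,\tau)$ \cite[\S8]{DLM}.
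\item[(T2)] Let $V$ be holomorphic and let $\Gamma\leq\Aut(V)$ be finite. For $x\in\Gamma$ write $V(x)=\bigoplus_WW\otimes V(x)_W$, where $W$ runs over the irreducible projective representations of $C_\Gamma(x)$ with the cocycle determined by $V(x)$. As $x$ runs over class representatives and $W$ varies, the $V(x)_W$ are nonzero, irreducible and pairwise inequivalent $V^\Gamma$-modules \cite{MT}, \cite[\S3]{DRX}.
\end{enumerate}

\subsection{The modular curve}\label{ssec:curve}

Let $\ell\geq11$ be prime. Let $Y=\Spec S$ be the moduli scheme over $\Z[1/\ell]$ of elliptic curves with a point of order $\ell$, and let $(E,t)$ be the universal pair. The scheme $Y$ is smooth over $\Z[1/\ell]$ with geometrically irreducible fibres, and $S$ is finite and flat over $\Z[1/\ell][j]$. In the geometric fibre over $j(E_0)$, every point has multiplicity $|\Aut(E_0)|/2$. See \cite[Chapters 4, 8 and 10]{KM}. We write $Y^{\rm ord}$ for the set of points of $Y$ that are not supersingular. Its complement consists of closed points, finitely many in each characteristic.

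The pair $(E,t)$ has a unique Tate normal form
\[
y^2+(1-\mathsf c)xy-\mathsf by=x^3-\mathsf bx^2,\qquad t=(0,0),
\]
and $S$ is generated over $\Z[1/\ell]$ by $\mathsf b$, $\mathsf c$ and the inverse of the discriminant. With $\mathsf r=\mathsf b/\mathsf c$, the points $2t,3t,4t$ have $x$-coordinates $\mathsf b,\mathsf c,\mathsf r(\mathsf r-1)$ \cite{Kub}. Put $\xi=x/\mathsf b$. Then
\begin{equation}\label{eq:xi}
\xi(3t)=\mathsf r^{-1},\qquad\xi(4t)=\mathsf r(\mathsf r-1)/\mathsf b,\qquad\text{and over $\C$,}\quad\xi(z)=\frac{\wp(z)-\wp(t)}{\wp(2t)-\wp(t)}.
\end{equation}
A unit of $S$ that lies in a subring over which $S$ is integral is a unit of that subring. Applying this to the discriminant gives
\begin{equation}\label{eq:S}
S=\Z[1/\ell][j,\mathsf b,\mathsf c].
\end{equation}

\subsection{The theta function}

With $y=e(z)$, put
\begin{equation}\label{eq:theta}
\vartheta(z)=\frac1{\eta(\tau)}\sum_{k\in\Z}(-1)^kq^{(k+\frac12)^2/2}y^{k+\frac12}
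=q^{\frac1{12}}(y^{\frac12}-y^{-\frac12})\prod_{k\geq1}(1-q^ky)(1-q^ky^{-1}).
\end{equation}
Up to a nonzero factor that depends only on $\tau$,
\begin{equation}\label{eq:wp}
\wp(z)-\wp(w)\quad\text{equals}\quad\frac{\vartheta(z+w)\,\vartheta(z-w)}{\vartheta(z)^2\,\vartheta(w)^2}.
\end{equation}

\section{Some representation theory for Norton systems}\label{sec:ind}

\subsection{Chern classes and transfers}

Let $N$ be a multiple of the exponent of $G$. Let $O$ be a ring without $\Z$-torsion. Let $\GG$ be a finite locally free commutative group scheme over $O$ whose geometric fibres in characteristic zero are isomorphic to $(\Z/N\Z)^2$. For such a fibre write $\GG_s^*=\Hom(\GG_s,\C^\times)$. The sets
\[
\Hom(\GG_s^*,G)/\text{conjugation}
\]
are the geometric fibres of a finite \'etale scheme $P_G$ over $O\otimes\Q$. Let $\cC_G(\GG)$ be its ring of functions.

Let $\sigma$ be a complex representation of $G$ of dimension $d$. Its pullback along $x:\GG_s^*\to G$ is a sum of $d$ characters. These are points $z_1,\dots,z_d$ of $\GG_s$, which we call the \emph{Chern roots} of $\sigma$ at $x$. A symmetric tensor $F\in(\cO(\GG)^{\otimes d})^{S_d}$ therefore gives an element $F(z_1,\dots,z_d)$ of $\cC_G(\GG)$. Let $\Ch_G(\GG)$ be the $O$-algebra generated by these elements, for all $\sigma$ and $F$.

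For $H\leq G$ define the transfer $\cC_H(\GG)\to\cC_G(\GG)$ by
\[
(\Ind_H^Gf)(x)=\sum_{\substack{kH\in G/H\\ k^{-1}(\operatorname{im}x)k\subset H}}f(k^{-1}xk),
\qquad\text{and put}\qquad
\cT_G(\GG)=\sum_{H\leq G}\Ind_H^G\Ch_H(\GG).
\]
The projection formula and the Mackey formula hold as they do for ordinary class functions.

Since $\cO(\GG)$ is projective, symmetric tensors commute with base change. Hence, for any $O$-algebra $O'$ without $\Z$-torsion, $\cT_G(\GG_{O'})$ is the image of $\cT_G(\GG)\otimes_OO'$ in $\cC_G(\GG_{O'})$. If $O'$ is flat over $O$, the two are equal. The same holds for $\Ch_G$. The algebra $\Ch_G(\GG)$ is generated by the symmetric tensors of the irreducible $\sigma$, so it is a finite $O$-module, and so is $\cT_G(\GG)$.

If $H$ is abelian with character group $H^*$, then $\Hom(H^*,\GG)$ is a closed subscheme of a product of copies of $\GG$. For the groups $\GG$ used below it is finite and locally free, and so
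\begin{equation}\label{eq:ab}
\Ch_H(\GG)=\cO(\Hom(H^*,\GG))\quad\text{is a projective $O$-module.}
\end{equation}

\subsection{The Tate group}

Over $\Z[q^{\pm1}]$ consider
\[
\GG_q=\coprod_{\lambda\in\frac1N\Z\cap[0,1)}\Spec\Z[q^{\pm1}][X]/(X^N-q^{N\lambda}).
\]
The group law multiplies the coordinates $X$ and adds the $\lambda$, subject to $(qX,\lambda+1)=(X,\lambda)$. Over $\Z((q))$ this is the $N$-torsion of the Tate curve \cite[\S\S8.7--8.8]{KM}. Over $\Q(e(1/N))[q^{\pm1/N}]$ its points are $X=q^\lambda e(\mu)$ with $\lambda,\mu\in\frac1N\Z/\Z$, and the characters $e(\lambda)$ and $e(\mu)$ form a basis of the dual group. We may therefore regard elements of $\cC_G(\GG_q)$ as functions of commuting pairs $(g,h)$. A joint eigenvalue $(e(\lambda),e(\mu))$ of $(g,h)$ gives the Chern root $q^\lambda e(\mu)$.

Let $g\in G$, and let $\chi$ be an irreducible character of $C_G(g)$ on which $g$ acts by $e(r)$, with $0\leq r<1$. Let $[g,\chi]$ be the conjugation-invariant function that equals $q^r\chi(h)$ at $(g,h)$ and vanishes on pairs whose first entry is not conjugate to $g$. Let $\cK_G$ be the $\Z[q^{\pm1}]$-span of these functions. They are Galois equivariant, and they form a basis of all invariant functions after the extension of scalars above. Thus $\cK_G$ is free and $\cK_G\otimes\Q=\cC_G(\GG_q)$.

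\begin{lemma}\label{lem:tate}
We have $\cT_G(\GG_q)=\cK_G$. If $G$ is abelian, then $\Ch_G(\GG_q)=\cK_G$.
\end{lemma}

\begin{proof}
Let $\sigma$ be a representation of $H\leq G$, let $g\in H$, and let $\sigma_\lambda$ be the $e(\lambda)$-eigenspace of $g$. At $(g,h)$, a symmetric tensor is a polynomial over $\Z[q^{\pm1}]$ in the quantities $q^\lambda\beta$, where $\beta$ runs over the eigenvalues of $h$ on $\sigma_\lambda$. It is symmetric in each block of variables. Symmetric polynomials in eigenvalues are virtual characters, so $\Ch_H(\GG_q)\subset\cK_H$. Next, $(\Ind_H^Gf)(g,\cdot)$ is the sum, over the $H$-classes of elements $g'$ conjugate to $g$ in $G$, of the conjugates of $\Ind_{C_H(g')}^{C_G(g')}f(g',\cdot)$. Hence $\cT_G(\GG_q)\subset\cK_G$.

For the other inclusion, let $\nu_\lambda\in\cO(\GG_q)$ be the idempotent of the component $\lambda$. The elementary symmetric functions of the $\nu_\lambda(z_i)$ are the binomial coefficients $\binom{\dim\sigma_\lambda}k$. Every integer-valued function on $\{0,\dots,\dim\sigma\}$ is an integral combination of binomial coefficients. Moreover the numbers $\dim\sigma_\lambda$, for all irreducible $\sigma$ and all $\lambda$, determine the conjugacy class of $g$. So $\Ch_H(\GG_q)$ contains the indicator function of the pairs whose first entry lies in a given class of $H$.

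Suppose that $g\in H\leq C_G(g)$ and that $\psi$ is a linear character of $H$. Multiplying the indicator function of $g$ by the coordinate $X$ of the Chern root of $\psi$, we get $[g,\psi]\in\Ch_H(\GG_q)$. This proves the second assertion. The transfer of $[g,\psi]$ to $G$ is $[g,\Ind_H^{C_G(g)}\psi]$.

By Brauer's theorem, every irreducible character $\chi$ of $C_G(g)$ is an integral combination of characters $\Ind_H^{C_G(g)}\psi$ with $\psi$ linear. Since $g$ is central, $\Ind_H^{H\langle g\rangle}\psi$ is a sum of linear characters, so we may assume that $g\in H$. We may then discard the terms in which $\psi(g)$ differs from the scalar by which $g$ acts on $\chi$. Hence $[g,\chi]\in\cT_G(\GG_q)$.
\end{proof}

Since $\cK_G$ is free, it follows that
\begin{equation}\label{eq:basechange}
\cT_G((\GG_q)_O)=\cK_G\otimes O
\end{equation}
for every $\Z[q^{\pm1}]$-algebra $O$ without $\Z$-torsion. For abelian $G$ this module is also $\Ch_G((\GG_q)_O)$.

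\subsection{The induction theorem}

Now let $\ell\nmid N$, and write $\cC_G,\Ch_G,\cT_G$ for the objects attached to $E[N]$ over $S$. They do not depend on the choice of $N$. A complex point of $P_G$ is given by $\tau\in\HH$, a point $t$ of order $\ell$ on $E_\tau=\C/(\Z\tau+\Z)$ and a commuting pair $(g,h)$. A joint eigenvalue $(e(\lambda),e(\mu))$ gives the Chern root $\lambda\tau+\mu$. Conditions (i) and (ii) of Definition \ref{def:norton} say exactly that $Z$ is a function on $P_G(\C)$ which does not depend on $t$.

\begin{proposition}\label{prop:ind}
Let $Z\in\cM_G$. Then $Z\in\cC_G$, and $Z$ lies in the localization $(\cT_G)_{\mathfrak p}$ for every $\mathfrak p\in Y^{\rm ord}$. If $G$ is abelian, then $Z\in\Ch_G=\cT_G$.
\end{proposition}

\begin{proof}
Let $O$ be the strict henselization of $S$ at a point $\mathfrak p$ that is not supersingular, or whose characteristic does not divide $N$. The connected-\'etale sequence shows that $E[N]_O$ is an extension of $\Z/N\Z$ by $\mu_N$, killed by $N$. Such an extension is determined by the $\mu_N$-torsor lying over $1$, that is, by a class in $O^\times/O^{\times N}$. So $E[N]_O$ is a base change of $\GG_q$. By \eqref{eq:basechange} and faithfully flat descent, $\cT_G$ is locally free on the open set $Y'\supset Y^{\rm ord}$ obtained by removing the supersingular points in characteristics dividing $N$. In the same way $\cT_G\otimes\Q=\cC_G$, and for abelian $G$ we have $\cT_G=\Ch_G$ on $Y'$.

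The function $Z$ is holomorphic on $P_G(\C)$ and meromorphic at the cusps, so it is a section of $\cT_G$ over $Y_\C$. Let $D=\Z[1/\ell]((q^{1/\ell}))$. The Tate curve with $t=q^{1/\ell}$ gives a map $\Spec D\to Y'$, and the pullback of $\cT_G$ is $\cK_G\otimes D$ by \eqref{eq:basechange}. Condition (ii) for $\tau\mapsto\tau+1$ shows that $g$ acts by $e(r)$ on the constituents of $\chi_{g,r}$. So (iii) says that the expansion of $Z$ lies in $\cK_G\otimes D$.

We now use the usual proof of the $q$-expansion principle \cite[\S1.6]{Katz}. For every $\Z[1/\ell]$-module $B$, the map
\[
H^0(Y',\cT_G\otimes B)\longrightarrow\cK_G\otimes D\otimes B
\]
is injective. Indeed, by flatness one reduces to $B=\Z[1/\ell]$ and $B=\F_p$, and there it holds because the fibres of $Y'$ are integral and are dominated by those of $\Spec D$. Taking $B=\C/\Z[1/\ell]$ shows that $Z\in H^0(Y',\cT_G)$.

If $G$ is abelian, then $\Ch_G$ is locally free on all of $Y$ by \eqref{eq:ab}. Since $Y$ is normal and $Y\setminus Y'$ has codimension $2$, we get $H^0(Y',\cT_G)=H^0(Y',\Ch_G)=\Ch_G$. This module contains both $Z$ and $\cT_G$.
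\end{proof}

\section{Construction of lattice vertex operator algebras}\label{sec:voa}

For $f\in\cC_G$, define
\[
(\Tr f)(g,h;\tau)=\sum_{0\neq t\in E_\tau[\ell]}f(g,h,t;\tau).
\]
The aim of this section is the following result.

\begin{proposition}\label{prop:real}
Let $m\nmid|G|$ be a prime, and let $\ell>2m^{|G|}|G|+9$ be a prime. Then $\Tr(\cT_G)\subset\cL_G[1/\ell m]$.
\end{proposition}

\subsection{Euler classes}

Let $\cG$ be a product of unitary groups, with diagonal torus $T$ and cocharacter lattice $\Lambda$, and let $\Gamma\subset\cG$ be finite. Every commuting pair $(g,h)$ in $\Gamma$ is conjugate in $\cG$ to some $(e(\lambda),e(\mu))$ with $\lambda,\mu\in|\Gamma|^{-1}\Lambda$. For a virtual representation $\rho$ of $\cG$, with weights $w$ counted with multiplicity, put
\[
Q_\rho=\frac12\sum_ww^2,\qquad\Eu_\rho=q^{Q_\rho(\lambda)}\prod_w\vartheta(w(\lambda\tau+\mu)).
\]
Thus $\Eu_{\rho+\rho'}=\Eu_\rho\Eu_{\rho'}$. We call $\rho$ \emph{admissible} if it is a true representation with trivial determinant, its dimension $n$ is a positive multiple of $24$, and $Q_\rho(\Lambda)\subset|\Gamma|^2\Z$.

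Let $\rho$ be admissible. Let $D_n^\pm$ be the union of $D_n$ and the set of vectors $(k_i+\frac12)_i$ with $k_i\in\Z$ and $(-1)^{\sum k_i}=\pm1$. Let $L=D_n^\pm\oplus E_8^{3i}$ with $i\geq0$. This lattice is even and unimodular. The sublattice $A_{n-1}\subset D_n$ gives an action of $\mathrm{SU}(n)$ on $V_L$, and $\cG$ acts through $\rho$. We write $\lambda$ also for its image $(w(\lambda))_w\in\R^n$. Then $\Lambda$ maps into $L$, and
\begin{equation}\label{eq:int}
\tfrac12(\lambda,\lambda)\in\Z\quad\text{and}\quad(\lambda,\mu)\in\Z\qquad\text{for all }\lambda,\mu\in|\Gamma|^{-1}\Lambda.
\end{equation}

\begin{lemma}\label{lem:standard}
The algebra $V=V_L$ is a $\Gamma$-algebra in which $g$ acts on $V(g)$ as $e(L_0)$. Moreover
\[
Z_{V_{D_n^+\oplus E_8^{3i}}}-Z_{V_{D_n^-\oplus E_8^{3i}}}=j^i\Eu_\rho.
\]
\end{lemma}

We call these $\Gamma$-algebras \emph{standard}.

\begin{proof}
For $g\in\Gamma$ let $\lambda_g=\frac1{2\pi i}\log g$, with eigenvalues in $[0,1)$ in each factor of $\cG$. View it as an element of $V_1$ through $\rho$. By Li's construction \cite{Li}, $V(g)$ is the space $V$ with vertex operators $Y(\Delta(\lambda_g,z)v,z)$, and its $L_0$ is $L_0+\lambda_g(0)+\frac12(\lambda_g,\lambda_g)$. We have $k\lambda_g=\lambda_{kgk^{-1}}$. So the original operator $k$ on the space $V$ implements $k$ as a map $V(g)\to V(kgk^{-1})$. This defines the action of $\Gamma$, and $g=e(L_0)$ on $V(g)$ by \eqref{eq:int}.

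To compute traces we may conjugate $(g,h)$ into $T$. Let $x\in L\otimes\C$ be isotropic, and let $v=x(-1)^k\mathbf1$, which is primary of weight $k$. The modes of $x$ commute, so $o(v)-x(0)^k$ is nilpotent on each weight space. Using \eqref{eq:int}, we obtain
\begin{equation}\label{eq:lattheta}
Z_V(v;g,h;\tau)=\eta(\tau)^{-\operatorname{rank}L}\sum_{\beta\in L+\lambda}(x,\beta)^k\,e((\mu,\beta))\,q^{(\beta,\beta)/2}.
\end{equation}
This depends on $\lambda$ and $\mu$ only modulo $\Lambda$. By \eqref{eq:int}, the substitution $\tau\mapsto\tau+1$ replaces $(\lambda,\mu)$ by $(\lambda,\lambda+\mu)$. By Poisson summation, $\tau\mapsto-1/\tau$ replaces $(\lambda,\mu)$ by $(\mu,-\lambda)$ and introduces the factor $\tau^ke((\lambda,\mu))=\tau^k$.

The polynomials $(x,\cdot)^k$ span the harmonic polynomials, and these restrict onto all functions on the set of shortest vectors of $L+\lambda$. So \eqref{eq:lattheta} is nonzero for some $x$ and $k$, and all the constants in \eqref{eq:dlm} are $1$. The last assertion follows from \eqref{eq:lattheta} with $k=0$ and from \eqref{eq:theta}.
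\end{proof}

\subsection{Orbifolds of coprime order}

\begin{lemma}\label{lem:orb}
Let $\Gamma=A\rtimes G$, where $A$ is abelian of order prime to $|G|$. Let $V=V_L$ be a standard $\Gamma$-algebra on which $\Gamma$ acts faithfully. Then there is an even unimodular lattice $L'$ such that $V'=V_{L'}$ is a faithful $G$-algebra with
\begin{equation}\label{eq:orb}
Z_{V'}(g,h)=\frac1{|A^B|}\sum_{a,b\in A^B}Z_V(ag,bh),\qquad B=\langle g,h\rangle.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $A\subset T$. Let $L_0$ consist of the $\beta\in L$ with $(\beta,\lambda_a)\in\Z$ for all $a\in A$, and let $L'=\bigcup_a(L_0+\lambda_a)$. By \eqref{eq:int}, $L'$ is an even lattice. By faithfulness, $L_0$ has index $|A|$ in both $L$ and $L'$, so $L'$ is unimodular. Put $U=V^A=V_{L_0}$. Then
\[
V'=\bigoplus_{a\in A}V(a)^A
\]
is a simple current extension of $U$. The group $G$ acts faithfully on $U$ by (T2), and it permutes the isomorphism classes of the summands. The lifts of its elements to $V'$ therefore form an extension of $G$ by $A^*$ \cite{Shk}. This extension splits, since the orders are coprime. We fix a splitting.

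\emph{Step 1: twisted $U$-modules.} Let $g\in G$ have order $n$. For $a\in A^g$ and $\chi\in(A^g)^*$, let $M(g;a,\chi)$ be the $\chi$-eigenspace of $A^g$ on $V(ag)$. It is a $g$-twisted $U$-module. Apply (T2) to $A\rtimes\langle g\rangle$. In this group the elements $ag$ are pairwise non-conjugate, and each has centralizer $A^g\times\langle g\rangle$. So each $M(g;a,\chi)$ is the sum of $n$ irreducible $U^g$-modules, namely the eigenspaces of $g$, and all these $U^g$-modules are inequivalent. Since $Y(u,z)w\neq0$ for nonzero $u$ and $w$, the action of $U$ connects the $n$ eigenspaces. Hence the $M(g;a,\chi)$ are irreducible and pairwise inequivalent.

Let $h\in G$ commute with $g$. By coprimality, restriction identifies the $h$-fixed characters of $A^g$ with the characters of $A^B$. In the rest of the proof, all traces carry an insertion $v\in U^B$. For $a,b\in A^B$ we have
\begin{equation}\label{eq:fourier}
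Z_V(ag,bh)=\sum_{\chi\in(A^B)^*}\chi(b)\,\tr_{M(g;a,\chi)}o(v)\,h\,q^{L_0-c_V/24}.
\end{equation}
By (T1), for fixed $g$ and $h$ these $|A^B|^2$ functions are linearly independent.

\emph{Step 2: we claim that $V'(g)\cong\bigoplus_{b\in A^g}M(g;b,1)$.} The automorphism $g$ of $V'$ preserves $V(a)^A$ exactly when $a\in A^g$. It then acts there as a scalar $\epsilon_a$ times the operator coming from $V$. By \eqref{eq:fourier},
\[
Z_{V'}(1,g)=|A^g|^{-1}\sum_{a,b\in A^g}\epsilon_aZ_V(a,bg).
\]
Apply $\tau\mapsto-1/\tau$. By \eqref{eq:dlm}, $Z_{V'}(g,1)$ is a constant multiple of $\sum_{a,b}\epsilon_aZ_V(bg,a^{-1})$. By \eqref{eq:fourier} and (T1), $V'(g)$ is then a direct sum of modules $M(g;b,\chi)$, with multiplicities that depend on $\chi$ and not on $b$.

On $M(g;b,\chi)$ we have $e(nL_0)=(bg)^n=\chi(b)^n$, while $e(nL_0)$ is a scalar on $V'(g)$. So any $\chi$ that occurs satisfies $\chi^n=1$, and hence $\chi=1$. Thus $V'(g)$ contains $n|A^g|$ inequivalent irreducible $U^g$-modules, all with the same multiplicity. By (T2) for $A^*\rtimes\langle g\rangle$ acting on $V'$, the sum of the squares of the multiplicities is the order of the centralizer of $g$, which is $n|A^g|$. So the multiplicity is $1$.

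\emph{Step 3: normalization.} Fix isomorphisms as in Step 2. An operator $V'(g)\to V'(kgk^{-1})$ implementing $k\in G$ maps $M(g;1,1)$ onto $M(kgk^{-1};1,1)$. By Schur's lemma, exactly one such operator agrees there with the operator coming from $V$. These choices define an action of $G$ on $\bigoplus_gV'(g)$ that extends the action on $V'$. As in Step 2,
\[
Z_{V'}(g,h)=|A^B|^{-1}\sum_{a,b\in A^B}\epsilon_a(g,h)\,Z_V(ag,bh)
\]
for scalars $\epsilon_a(g,h)$ with $\epsilon_1(g,h)=1$. Apply $\tau\mapsto-1/\tau$, and compare with the same formula for $(h,g^{-1})$. By \eqref{eq:dlm} and linear independence, there is a constant $C$ with
\[
\epsilon_a(g,h)=C\,\epsilon_b(h,g^{-1})\qquad\text{for all }a,b\in A^B.
\]
So all $\epsilon_a(g,h)$ equal $1$, and \eqref{eq:orb} holds with every insertion from $U^B$. The right side of \eqref{eq:orb} transforms with no multipliers, and it is nonzero for some insertion. Hence all the constants in \eqref{eq:dlm} for $V'$ equal $1$.
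\end{proof}

\subsection{Realizing Chern classes}

Let $K\subset\mathrm U(1)$ be the subgroup of order $\ell$, and let $\kappa$ be the standard character of $\mathrm U(1)$. A pair in $K$ is the same as a point $t\in E_\tau[\ell]$, namely the Chern root of $\kappa$. We may thus regard an element of $\cC_\Gamma$ as a function on commuting pairs in $\Gamma\times K$, extended by zero where $t=0$.

\begin{lemma}\label{lem:chern}
Let $\Gamma$ be a finite group, and let $\ell>2|\Gamma|+9$. Then every element of $\Ch_\Gamma$ is a $\Z[1/\ell]$-linear combination of functions $Z_V$, where the $V$ are faithful standard $(\Gamma\times K)$-algebras.
\end{lemma}

\begin{proof}
Let $\sigma$ be an irreducible representation of $\Gamma$ of dimension $d$, and let $2\leq k\leq(\ell-1)/2$. Put
\[
u_{\sigma,k}=\prod_{i=1}^d\bigl(\xi(z_i+t)-\xi(kt)\bigr).
\]
These functions vanish nowhere on $P_\Gamma(\C)$. We first show that the $\Z[1/\ell][j]$-algebra generated by the $u_{\sigma,k}^{\pm1}$ contains $\Ch_\Gamma$.

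For trivial $\sigma$ we get $\xi(kt)^{\pm1}$. So the algebra contains $S$, by \eqref{eq:xi} and \eqref{eq:S}. Let $N=|\Gamma|$. The subscheme $E[N]+t$ is disjoint from its negative in every fibre. Hence $z\mapsto\xi(z+t)$ is a closed immersion of $E[N]$ into the affine line. It follows that $\Ch_\Gamma$ is generated over $S$ by the coefficients of the polynomials $\prod_i(\xi(z_i+t)-X)$. The $u_{\sigma,k}$ are the values of these polynomials at more than $d$ points $X=\xi(kt)$, and the differences of these points are units of $S$. Lagrange interpolation gives the claim.

It remains to realize $j^iu$, where $u$ is a Laurent monomial in the $u_{\sigma,k}$. Embed $\Gamma\times K$ in $\cG=\prod_\sigma\mathrm U(\dim\sigma)\times\mathrm U(1)$, and write $\sigma$ also for the standard representation of the corresponding factor. By \eqref{eq:xi} and \eqref{eq:wp}, $u_{\sigma,k}$ is, up to sign, $\Eu$ of the virtual representation
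\[
\sigma\otimes(\kappa^{1+k}+\kappa^{1-k}-2\kappa)-d\,(\kappa^k+\kappa^{-k}+\kappa^3-2\kappa^2-\kappa^{-1}).
\]
This has dimension $0$, trivial determinant and $Q=0$. So $u=\pm\Eu_\rho$ where $t\neq0$, for a virtual representation $\rho$ with the same three properties. All constituents of $\rho$ have the form $\kappa^a$ or $\sigma\otimes\kappa^a$ with $\ell\nmid a$.

Let $\rho_1$ be the sum of the negative part of $\rho$, of $\kappa$, and of all the $\sigma\otimes\kappa$. Put
\[
\rho_0=12\,|\Gamma\times K|^2\,(\rho_1+\rho_1^*).
\]
Then $\rho_0$ is admissible, and so is $\rho+s\rho_0$ for each $s\geq1$. These representations contain $\kappa$, so their Euler classes vanish where $t=0$. Their adjoint representations contain $\kappa^2$ and every $\sigma$, so the associated standard algebras are faithful.

Where $t\neq0$, every Chern root of $\rho_0$ has order divisible by $\ell$. By \eqref{eq:theta}, $\Eu_{\rho_0}$ then has no zeros on $\HH$, and the coefficients of its inverse are integral over $\Z[1/\ell]$. These finitely many functions are permuted by $\SL_2(\Z)$, so $\Eu_{\rho_0}^{-1}$ is integral over $\Z[1/\ell][j]$. An equation of integral dependence gives $1=\sum_{s\geq1}a_s\Eu_{\rho_0}^s$ where $t\neq0$, with $a_s\in\Z[1/\ell][j]$. Therefore
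\[
u=\pm\sum_{s\geq1}a_s\Eu_{\rho+s\rho_0}
\]
on all commuting pairs in $\Gamma\times K$. Now apply Lemma \ref{lem:standard}.
\end{proof}

\subsection{Realizing transfers}

\begin{proof}[Proof of Proposition \ref{prop:real}]
We invert $m$ throughout. Let $N=|G|$, let $H\leq G$ and let $f\in\Ch_H$. Put $X=G/H$, $A=\F_m^X$ and $\Gamma=A\rtimes G$. We will construct $\widetilde f\in\Ch_\Gamma[1/m]$ such that
\begin{equation}\label{eq:goal}
\frac1{|A^B|}\sum_{a,b\in A^B}\widetilde f(ag,bh)=(\Ind_H^Gf)(g,h),\qquad B=\langle g,h\rangle.
\end{equation}
This suffices. Indeed, Lemma \ref{lem:chern} expresses $\widetilde f$ through standard $(\Gamma\times K)$-algebras. Applying Lemma \ref{lem:orb} to each of them, with normal subgroup $A\times K$, gives $\ell^{-1}\Tr\Ind_H^Gf\in\cL_G[1/\ell m]$.

Write $z=z'+z''$ according to $E[Nm]=E[N]\times E[m]$. Let $\nu\in\cO(E[Nm])$ be the idempotent of the locus $z''\neq0$. A pair $a,b\in A^B$ is the same as a $B$-invariant function $w:X\to E[m]$. Let $\alpha$ be the character of $A\rtimes H$ that is trivial on $H$ and is given on $A$ by the coordinate at the coset $H$. For a $d$-dimensional representation $\sigma$ of $H$, consider
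\[
\widetilde\sigma=\Ind_{A\rtimes H}^\Gamma(\alpha\otimes\sigma).
\]
At $(ag,bh)$, the $E[m]$-parts of its Chern roots are the values $w(x)$, each repeated $d$ times. Suppose that $w$ is supported at the single coset $kH$, which is then fixed by $B$. In this case the $d$ roots with $z''\neq0$ have as their $E[N]$-parts the Chern roots of $\sigma$ at $k^{-1}(g,h)k$.

For a symmetric tensor $F$ on $E[N]^d$, the expression
\[
\sum_{|I|=d}F\bigl((z_i')_{i\in I}\bigr)\prod_{i\in I}\nu(z_i)\prod_{i\notin I}(1-\nu(z_i))
\]
is a symmetric tensor in the Chern roots of $\widetilde\sigma$. Taking $S$-linear combinations of products of these expressions, we obtain $f_1\in\Ch_\Gamma[1/m]$ whose value is $f(k^{-1}(g,h)k)$ whenever $w$ is supported exactly at $kH$.

The scheme $E[m]\setminus0$ is finite \'etale and surjective over $S[1/m]$, so it carries a function $\varphi$ of trace $1$. Extend $\varphi$ by zero to $E[m]$. Using the Chern roots of $\Ind\alpha$, put
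\[
f_2=\sum_i\varphi(z_i'')\prod_{i'\neq i}(1-\nu(z_{i'})).
\]
This equals $\varphi(w(x))$ if $w$ is supported at a single point $x$, and it is zero otherwise. Hence
\[
\sum_{a,b\in A^B}(f_1f_2)(ag,bh)=(\Ind_H^Gf)(g,h).
\]

To obtain \eqref{eq:goal}, it remains to show that the function $(g,h)\mapsto|A^B|=m^{|B\backslash X|}$ lies in $\Ch_G[1/m]$. We can then multiply $f_1f_2$ by its pullback to $\Gamma$. The function $\xi(z+t)$ has divisor $[0]+[-2t]-2[-t]$. So
\[
\psi(z)=\xi(mz+t)/\xi(z+t)
\]
is regular near $E[N]$, and $\psi(0)=m$. The permutation representation $\C[X]$ has exactly $|B\backslash X|$ Chern roots equal to zero. Multiplication by $m$ permutes the others, because this representation is rational and $m\nmid N$. Thus $\prod_i\psi(z_i)=m^{|B\backslash X|}$, as required.
\end{proof}

\section{Proof of main results}\label{sec:proofs}

Fix a prime $p$. Choose a prime $m\nmid p|G|$, and a prime $\ell\neq p$ as in Proposition \ref{prop:real}. By Dirichlet's theorem we may require that $\ell\equiv3\pmod8$ if $p=2$, and that $\ell\equiv2\pmod{p^2}$ if $p$ is odd. Then $(\ell^2-1)/24$ is prime to $p$. If $Z\in\cM_G$ and $s\in S$, then $\Tr(sZ)=\Tr(s)Z$. So Proposition \ref{prop:real} gives
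\begin{equation}\label{eq:key}
sZ\in\cT_G\otimes\Z_{(p)}\quad\Longrightarrow\quad\Tr(s)\,Z\in\cL_G\otimes\Z_{(p)}.
\end{equation}
Note that $\Tr(1)=\ell^2-1$.

\subsection{Proof of Theorem \ref{thm:main}}

(1) Multiplying any integer-valued function on conjugacy classes of subgroups by $|G|$ gives the fixed point function of a virtual $G$-set \cite[Chapter 1]{tD}. Apply this to the indicator function of the abelian subgroups, and call the resulting virtual $G$-set $\sum_Ha_H[G/H]$. A subgroup that is maximal among those with $a_H\neq0$ has a nonzero fixed point count. So only abelian $H$ occur. Since commuting pairs generate abelian subgroups, $|G|=\sum_Ha_H\Ind_H^G1$ in $\cC_G$. For $Z\in\cM_G$, the projection formula and Proposition \ref{prop:ind} give
\[
|G|\,Z=\sum_Ha_H\Ind_H^G(Z|_H)\in\cT_G.
\]
By \eqref{eq:key}, $24|G|Z\in\cL_G\otimes\Z_{(p)}$. This holds for every $p$, so $24|G|Z\in\cL_G$.

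(2) Each function $Z(g,h;\tau)$ lies in the field of modular functions of level $|G|$ with coefficients in $\Q(e(1/|G|))$. It is holomorphic on $\HH$, and all its $\SL_2(\Z)$-translates have algebraic integer coefficients. So it lies in the integral closure of $\Z[j]$ in that field. Hence $\cM_G$ is a finitely generated $\Z[j]$-module.

Let $\mathfrak m$ be a maximal ideal of $\Z[j]$ that corresponds to an ordinary curve $E_0$ in characteristic $p$. Let $Z\in\cM_G$, and let $I=\{s\in S:sZ\in\cT_G\}$. By Proposition \ref{prop:ind}, $I_{\mathfrak m}=S_{\mathfrak m}$. Since $(E,t)\cong(E,-t)$, the map $\Tr$ on $S$ is twice the trace of the finite flat extension $S/\Z[1/\ell][j]$. The multiplicities in the fibre over $\mathfrak m$ equal $|\Aut(E_0)|/2$. This is $1$, $2$ or $3$, and it is $1$ if $p\leq3$, so it is prime to $p$. The trace is therefore nonzero on that fibre, and so it is surjective at $\mathfrak m$. Thus $\Tr(I)_{\mathfrak m}=2\Z[j]_{\mathfrak m}$, and \eqref{eq:key} gives $2Z\in(\cL_G)_{\mathfrak m}$.

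Together with (1), this shows that the finitely generated module $2\cdot(\cM_G/\cL_G)$ is supported at supersingular maximal ideals in characteristics dividing $6|G|$. There are finitely many of these, and their residue fields are finite. Both assertions follow. \qed

\subsection{Proof of Theorem \ref{thm:sylow}}

Let $Z\in\cM_G$. By \eqref{eq:key} with $s=1$, it suffices to prove that $Z\in\cT_G\otimes_SO$ whenever $O$ is the strict henselization of $S$ at a point of characteristic $p$. Write $N=p^aN'$ with $p\nmid N'$. Over $O$ the group $E[N']$ is constant. So each point $x$ of $P_G$ has a prime-to-$p$ part $y:E[N']^*\to G$, which is locally constant and is defined up to conjugacy.

Choose a representative $y$ of each class. Let $C_y$ be the centralizer of its image, and let $H_y$ be the product of this image with a Sylow $p$-subgroup of $C_y$. By hypothesis $H_y$ is abelian. By \eqref{eq:ab}, $\Ch_{H_y}\otimes O$ contains the idempotent $1_y$ of the homomorphisms whose prime-to-$p$ part is $y$. Put
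\[
u=\sum_y\Ind_{H_y}^G1_y.
\]
If $x$ has prime-to-$p$ part $y$, then $u(x)$ is the number of fixed points of a $p$-group on $C_y/H_y$. So all values of $u$ are integers prime to $p$, and $u^{-1}$ is a polynomial in $u$ over $\Z_{(p)}$.

By the Mackey formula and Proposition \ref{prop:ind}, both $u|_{H_y}$ and $Z|_{H_y}$ lie in the ring $\cT_{H_y}\otimes O=\Ch_{H_y}\otimes O$. Therefore
\[
Z=\sum_y\Ind_{H_y}^G\bigl(1_y\cdot(u^{-1}Z)|_{H_y}\bigr)\in\cT_G\otimes O.\qquad\qed
\]

\subsection{Proof of Theorem \ref{thm:modules}}

For $\gamma\in\Gamma_0(\ord(g))$ we have $(1,g)\gamma=(1,g^d)$. So every $G$-algebra satisfies (a), and (b) implies (a).

Assume (a). Every pair that generates a cyclic group has the form $(1,g)\gamma$. Put $Z((1,g)\gamma;\tau)=T_g(\gamma\tau)$, which is well defined by (a), and put $Z=0$ on all other commuting pairs. Then $Z$ satisfies (i) and (ii) of Definition \ref{def:norton}.

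Let $N=|G|$. The group $\mathrm{GL}_2(\Z/N\Z)$ acts on the modular functions of level $N$ with coefficients in $\Q(e(1/N))$, and $\left(\begin{smallmatrix}1&0\\0&d\end{smallmatrix}\right)$ acts on coefficients by $e(1/N)\mapsto e(d/N)$ \cite[Chapter 6]{Shi}. This matrix sends $T_g$ to $T_{g^d}$, because $M$ is a module. So (ii) holds for all of $\mathrm{GL}_2(\Z/N\Z)$. In particular the same matrix sends $Z(g,h)$ to $Z(g,h^d)$. Each coefficient of $Z(g,\cdot)$ is therefore a rational combination of characters of $C_G(g)$. The denominators are bounded \cite[Theorem 3.52]{Shi}, so a positive multiple of $Z$ lies in $\cM_G$.

By Theorem \ref{thm:main}(1), $rZ\in\cL_G$ for some $r\geq1$. Restrict this relation to the pairs $(1,g)$ and move the negative terms to the other side. This gives (b), with faithful lattice algebras. \qed

\section{Examples and discussion}\label{sec:ex}

\subsection{The constant 24}

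If $L$ is even unimodular of rank $24k>0$, then the constant term of $\Theta_L/\Delta^k$ is divisible by $24$ \cite[Theorem 12.1]{Bor95}. So for every $G$, the class of the constant system $Z=1$ in $\cM_G/\cL_G$ has order divisible by $24$. For the trivial group the quotient is $\Z[j]/(24,j)=\Z/24\Z$, which is supported at the supersingular points in characteristics $2$ and $3$.

By Theorem \ref{thm:sylow}, the exponent of $\cM_G/\cL_G$ is exactly $24$ for all abelian groups, for the groups $\mathrm{PSL}_2(2^n)$, and for the pariah $J_1$. For the Monster, only the primes $2,3,5,7,13$ can divide the exponent.

\subsection{The quaternion group}

Let $G=Q_8\subset\mathrm{SU}(2)$, and let $\chi$ be its $2$-dimensional character. Each weight space of a holomorphic vertex operator algebra carries a nondegenerate symmetric bilinear form that is invariant under all automorphisms. So $\chi$ occurs in it with even multiplicity. The graded multiplicity of $\chi$ in $Z(1,\cdot)$ thus defines a $\Z[j]$-linear map
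\[
\cM_G/\cL_G\longrightarrow\F_2((q)).
\]

This map is nonzero. In the notation of \cite{EZ}, let $\phi=\phi_{0,1}E_{4,1}^{15}/\Delta^5$. It is an even Jacobi form of weight $0$ and index $16$, with a pole at the cusp and with integer coefficients. If $(g,h)$ has joint eigenvalues $(e(\lambda),e(\mu))^{\pm1}$, with $\lambda,\mu\in\frac14\Z$, put
\[
Z(g,h;\tau)=q^{16\lambda^2}\phi(\tau,\lambda\tau+\mu).
\]
The transformation laws of $\phi$ show that $Z$ is well defined and satisfies (i) and (ii). For $g=\pm1$, the coefficients of $e(32\lambda\mu)\,q^{16\lambda^2}\phi(\tau,\lambda\tau+\mu)$ are symmetric Laurent polynomials in $e(\mu)$, and $e(32\lambda\mu)=1$ on $G$. For $g$ of order $4$ the centralizer is cyclic, and $e(\mu)$ is one of its characters. So (iii) holds as well.

The series $Z(1,h;\tau)$ begins with $(\chi(h)+10)q^{-5}$, so $Z$ has nonzero image. The elements $j^iZ$ have linearly independent images, and so $\cM_G/\cL_G$ is infinite. The factor $2$ in Theorem \ref{thm:main}(2) is therefore needed, even if all $G$-algebras are allowed.

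\subsection{Discussion}

Our theorems describe the group generated by vertex operator algebras. They do not decide which Norton systems come from a single algebra, and the lattices in the proof have very large rank. We also leave the following questions open.

\begin{que}
Can $\cM_G/\cL_G$ have a nontrivial $p$-part for some $p\geq5$? By the proof of Proposition \ref{prop:ind}, this requires that $\cT_G$ fail to be locally free at a supersingular point. Groups with Morava $K$-theory in odd degrees, of the kind found by Kriz \cite{Kriz}, are natural candidates.
\end{que}

\begin{que}
Does $\cL_G$ have finite index in the subgroup of $\cM_G$ cut out by the Frobenius--Schur parity conditions in all twisted sectors?
\end{que}

\begin{que}
As in \cite{DGVV}, we have taken the level of $T_g$ to be $\ord(g)$. This excludes actions with an anomaly, such as that of the full Monster on $V^\natural$. Does Theorem \ref{thm:main} hold for Norton systems twisted by an arbitrary class in $H^3(G,\C^\times)$?
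\end{que}

\begin{thebibliography}{99}

\bibitem{Bor92} R. Borcherds, \emph{Monstrous moonshine and monstrous Lie superalgebras}, Invent. Math. \textbf{109} (1992), 405--444.

\bibitem{Bor95} R. Borcherds, \emph{Automorphic forms on $O_{s+2,2}(\R)$ and infinite products}, Invent. Math. \textbf{120} (1995), 161--213.

\bibitem{Car} S. Carnahan, \emph{Generalized moonshine IV: Monstrous Lie algebras}, arXiv:1208.6254.

\bibitem{CM} S. Carnahan and M. Miyamoto, \emph{Regularity of fixed-point vertex operator subalgebras}, arXiv:1603.05645.

\bibitem{CN} J. H. Conway and S. P. Norton, \emph{Monstrous moonshine}, Bull. London Math. Soc. \textbf{11} (1979), 308--339.

\bibitem{DGVV} S. DeHority, X. Gonzalez, N. Vafa and R. Van Peski, \emph{Moonshine for all finite groups}, arXiv:1707.05249.

\bibitem{Dev} J. Devoto, \emph{Equivariant elliptic homology and finite groups}, Michigan Math. J. \textbf{43} (1996), 3--32.

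\bibitem{tD} T. tom Dieck, \emph{Transformation Groups and Representation Theory}, Lecture Notes in Math. 766, Springer, 1979.

\bibitem{DJJR} C. Dong, Z. Jiang, N. Jing and L. Ren, \emph{Uniqueness of the moonshine vertex operator algebra}, arXiv:2612.27814.

\bibitem{DLM} C. Dong, H. Li and G. Mason, \emph{Modular-invariance of trace functions in orbifold theory and generalized Moonshine}, Comm. Math. Phys. \textbf{214} (2000), 1--56.

\bibitem{DRX} C. Dong, L. Ren and F. Xu, \emph{On orbifold theory}, Adv. Math. \textbf{321} (2017), 1--30.

\bibitem{EZ} M. Eichler and D. Zagier, \emph{The Theory of Jacobi Forms}, Birkh\"auser, 1985.

\bibitem{EG} D. E. Evans and T. Gannon, \emph{Reconstruction and local extensions for twisted group doubles, and permutation orbifolds}, arXiv:1804.11145.

\bibitem{Aut} \emph{Finite groups as full automorphism groups of holomorphic vertex operator algebras}, arXiv:2612.41424.

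\bibitem{FLM} I. Frenkel, J. Lepowsky and A. Meurman, \emph{Vertex Operator Algebras and the Monster}, Academic Press, 1988.

\bibitem{Gan} N. Ganter, \emph{Hecke operators in equivariant elliptic cohomology and generalized Moonshine}, in Groups and Symmetries, CRM Proc. Lecture Notes 47, Amer. Math. Soc., 2009.

\bibitem{HKR} M. Hopkins, N. Kuhn and D. Ravenel, \emph{Generalized group characters and complex oriented cohomology theories}, J. Amer. Math. Soc. \textbf{13} (2000), 553--594.

\bibitem{Huan} Z. Huan, \emph{Quasi-elliptic cohomology I}, Adv. Math. \textbf{337} (2018), 107--138.

\bibitem{Katz} N. Katz, \emph{$p$-adic properties of modular schemes and modular forms}, in Lecture Notes in Math. 350, Springer, 1973, 69--190.

\bibitem{KM} N. Katz and B. Mazur, \emph{Arithmetic Moduli of Elliptic Curves}, Princeton Univ. Press, 1985.

\bibitem{Kriz} I. Kriz, \emph{Morava $K$-theory of classifying spaces: some calculations}, Topology \textbf{36} (1997), 1247--1273.

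\bibitem{Kub} D. Kubert, \emph{Universal bounds on the torsion of elliptic curves}, Proc. London Math. Soc. \textbf{33} (1976), 193--237.

\bibitem{Li} H. Li, \emph{Local systems of twisted vertex operators, vertex operator superalgebras and twisted modules}, Contemp. Math. \textbf{193} (1996), 203--236.

\bibitem{LP} Y.-H. Lin and D. Pei, \emph{Holomorphic CFTs and topological modular forms}, Comm. Math. Phys. \textbf{401} (2023), 325--332.

\bibitem{MT} M. Miyamoto and K. Tanabe, \emph{Uniform product of $A_{g,n}(V)$ for an orbifold model $V$ and $G$-twisted Zhu algebra}, J. Algebra \textbf{274} (2004), 80--96.

\bibitem{Nor} S. P. Norton, \emph{Generalized moonshine}, Proc. Sympos. Pure Math. \textbf{47} (1987), 208--209.

\bibitem{Shk} H. Shimakura, \emph{Lifts of automorphisms of vertex operator algebras in simple current extensions}, Math. Z. \textbf{256} (2007), 491--508.

\bibitem{Shi} G. Shimura, \emph{Introduction to the Arithmetic Theory of Automorphic Functions}, Princeton Univ. Press, 1971.

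\bibitem{AFS} S. D. Smith, \emph{On the head characters of the Monster simple group}, Contemp. Math. \textbf{45} (1985), 303--313.

\bibitem{Str} N. Strickland, \emph{Chern approximations for generalised group cohomology}, Topology \textbf{40} (2001), 1167--1216.

\bibitem{Zhu} Y. Zhu, \emph{Modular invariance of characters of vertex operator algebras}, J. Amer. Math. Soc. \textbf{9} (1996), 237--302.

\end{thebibliography}
\end{document}
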